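\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm d}
\begin{document}
\title{Singular $\mathrm U(1)$-invariant special Lagrangian 3-folds.\\
A short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

Special Lagrangian 3-folds (SL 3-folds) in $\C^3$ are the submanifolds
calibrated by $\mathrm{Re}(\dd z_1\wedge\dd z_2\wedge\dd z_3)$. Joyce
\cite{J1,J2,J3} constructed large families of them, with singularities,
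invariant under $(z_1,z_2,z_3)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2,z_3)$.
They have the form
\begin{equation}
\begin{split}
N=\bigl\{(z_1,z_2,z_3):{}&z_1z_2=v(x,y)+iy,\quad z_3=x+iu(x,y),\\
&|z_1|^2-|z_2|^2=2a,\quad (x,y)\in S\bigr\},
\end{split}
\label{eN}
\end{equation}
where $S\subset\R^2$, $a\in\R$, and $u,v$ solve the {\it nonlinear
Cauchy--Riemann equations}
\begin{equation}
u_x=v_y,\qquad v_x=-2\rho\,u_y,\qquad\text{with}\quad
\rho=(v^2+y^2+a^2)^{1/2}.
\label{eCR}
\end{equation}
Eliminating $u$, or else writing $u=f_y$ and $v=f_x$, leads to
\begin{align}
(\rho^{-1}v_x)_x+2v_{yy}&=0,\label{ev}\\
\rho^{-1}f_{xx}+2f_{yy}&=0.\label{ef}
\end{align}
If $a=0$, ellipticity fails at the {\it singular points}, where $v=y=0$.
These correspond to the singularities of $N$.

The main results of \cite{J2}, Theorems 6.1, 6.2, 7.1 and 7.2 there, say
that the Dirichlet problems for \eqref{ev} and \eqref{ef} remain well posed
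when $a=0$, and describe the regularity of the solutions. We give a short
proof of all four, as Theorems \ref{tv1}, \ref{tv2}, \ref{tf1} and
\ref{tf2} below. It yields slightly more. We obtain $u_x=v_y\in L^p(S)$ for
all $p<3$, where \cite{J2} has $p<\frac52$ for \eqref{ev} and $p\le2$ for
\eqref{ef}. We also solve \eqref{ev} with no convexity or symmetry
assumption on $S$, as predicted in \cite[\S6.1]{J2}.

Like Joyce, we start from the classical solutions for $a\ne0$ and let
$a\to0$, so the problem is to find estimates independent of $a$. In
\cite[\S4--\S5]{J2} these come from constructing two families of model
solutions by perturbation, estimating them in detail, and counting
intersections of their inverses with $(u,v)$ by winding numbers. A delicate
boundary version of this is needed in \cite[\S7.3]{J2}. We know of no other
proof. A recent generalization of the theory by Beard \cite{Be} leaves out
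the singular case because of the analysis involved.

We keep the idea of using a winding number, but need no model solutions.
There are two main observations.
\begin{itemize}
\item[(i)] Treat $\rho$ as a given coefficient, so that \eqref{ev} is
linear. Then besides $v$ it has the solutions $y$ and $uv+xy$. A
combination of the three whose $y$-derivative is positive on $\pd S$ has no
critical points. By Cramer's rule, this statement {\it is\/} a pointwise
gradient estimate, valid on all of $S$.
\item[(ii)] Equation \eqref{ef}, written as $f_{xx}+2\rho f_{yy}=0$,
degenerates only on the $x$-axis and only in the $y$-direction. Hence it
never degenerates in the direction normal to $\pd S$, and Bernstein's
classical barrier bounds $\nabla^2f$ on $\pd S$, even near singular points.
\end{itemize}

Section \ref{s2} proves three classical lemmas in the forms we need, and
\S\ref{s3} defines weak solutions and recalls the case $a\ne0$. Observation
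(i) is carried out in \S\ref{s4}. The two Dirichlet problems are solved in
\S\ref{s5} and \S\ref{s6}, the second using~(ii).

We assume only textbook elliptic theory and the existence of solutions for
$a\ne0$. No result of \cite{J2} is used, but three more of its ideas are:
the weighted Jacobian integral in \S\ref{s44}, the use of different
exponents for $u_x$ and $u_y$ to prove continuity of $u$, and the
uniqueness argument for $f$ in \S\ref{s63}. Our bound for $v_x$ replaces a
maximum principle used in \cite{J2} which does not hold as quoted there;
see Remark~\ref{rmax}.

\section{Background from elliptic theory}
\label{s2}

\subsection{Domains and regularity}

A {\it domain\/} is a compact set $S\subset\R^2$ with smooth boundary which
is topologically a disc. Its interior is $S^\circ$, and it is {\it strictly
convex\/} if $\pd S$ has positive curvature. Write $r$ for the distance to
$\pd S$. A {\it collar\/} is a set $T=\{r\le\delta\}\subset S$, with
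$\delta>0$ so small that $r$ is smooth on $T$. The Sobolev space of
functions with $k$ derivatives in $L^p$ is written $L^p_k$.

We use the following cases of Schauder theory
\cite[\S6.4, \S8.11, Th.~9.19]{GT}. Function spaces on $U$ are meant
locally, and the usual local estimates hold.

\begin{thm}
Let $U$ be a relatively open subset of a domain $S$, let $j\ge0$ and
$\gamma\in(0,1)$, and let $\rho\in C^{j,\gamma}(U)$ be positive.
\begin{itemize}
\item[\rm(a)] If $w\in C^0\cap L^2_1(U)$ satisfies
$(\rho^{-1}w_x)_x+2w_{yy}=0$ weakly and $w|_{U\cap\pd S}$ is
$C^{j+1,\gamma}$, then $w\in C^{j+1,\gamma}(U)$.
\item[\rm(b)] If $w\in C^1\cap L^2_2(U)$ satisfies $w_{xx}+2\rho w_{yy}=0$
almost everywhere and $w|_{U\cap\pd S}$ is $C^{j+2,\gamma}$, then
$w\in C^{j+2,\gamma}(U)$.
\end{itemize}
\label{treg}
\end{thm}

We also use the fact that smooth solutions of real analytic elliptic
equations are real analytic \cite[\S5.7--\S5.8]{Mo}.

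\subsection{Critical points, barriers and oscillation}

The first lemma is a case of the argument principle for gradients, for
which see Hartman and Wintner \cite{HW} and Alessandrini and
Magnanini~\cite{AM}.

\begin{lem}
Let $S$ be a domain and $w\in C^1(S)$. Suppose $w$ and $\rho>0$ are real
analytic in $S^\circ$, with $(\rho^{-1}w_x)_x+2w_{yy}=0$. If $w_y>0$ on
$\pd S$, then $w$ has no critical points in $S$.
\label{lcrit}
\end{lem}

\begin{proof}
Let $z\in S^\circ$ be a critical point. As $w$ is not constant, the Taylor
series of $w-w(z)$ at $z$ begins with a homogeneous polynomial $H\ne0$ of
degree $m\ge2$, and $\rho(z)^{-1}H_{xx}+2H_{yy}=0$. After rescaling $x$,
this says that $H$ is harmonic. So $z$ is an isolated zero of $\nabla w$,
of index $1-m<0$. There are no zeroes near $\pd S$, and hence finitely many
in all. Their indices add up to the winding number of $\nabla w$ along
$\pd S$, which is zero because $w_y>0$ there. Thus there are none.
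\end{proof}

The second is Bernstein's boundary gradient estimate, as in
\cite[\S14.1]{GT}. Note that it needs a lower ellipticity bound only in the
normal direction.

\begin{lem}
Let $T=\{r\le\delta\}$ be a collar in a domain $S$, and let
$\rho:T\to(0,K]$ satisfy $r_x^2+2\rho r_y^2\ge K^{-1}$. Put
$P=\pd_x^2+2\rho\,\pd_y^2$. Suppose $w\in C^2(T)$ vanishes on $\pd S$, with
$|w|\le K$ and $|Pw|\le K(1+|\nabla w|^2)$. Then $|\nabla w|$ is bounded on
$\pd S$ in terms of $S,\delta$ and $K$.
\label{lbar}
\end{lem}

\begin{proof}
Choose $\mu>K(2K+\sup|Pr|)$ depending only on $S,\delta,K$, and set
$\lambda=e^{\mu K}\max(\mu,\delta^{-1})$. Then $F=e^{\mu w}-1-\lambda r$ is
nonpositive on $\pd T$. At an interior maximum of $F$ we would have
$\nabla w=m\nabla r$ with $m=\lambda\mu^{-1}e^{-\mu w}\ge1$, and
\begin{align*}
0\ge\mu^{-1}e^{-\mu w}PF&=Pw+\mu m^2(r_x^2+2\rho r_y^2)-mPr\\
&\ge m^2\bigl(\mu K^{-1}-2K-|Pr|\bigr)>0.
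\end{align*}
Hence $F\le0$, which gives $\mu w\le\lambda r$. The same applies to $-w$,
so $|\nabla w|\le\lambda/\mu$ on $\pd S$.
\end{proof}

Call $w\in C^0(S)$ {\it monotone\/} if for each open $U\subset S^\circ$ its
maximum and minimum over $\overline U$ are attained on $\pd U$. The third
lemma is Lebesgue's oscillation lemma \cite{Le}, with rectangles instead of
circles so as to allow $p\ne q$. It takes the place of the embedding
theorem of \cite[\S2.2]{J2}. For a similar use of Lebesgue's lemma on a
degenerate equation, see~\cite{LR}.

\begin{lem}
Let $S$ be a domain, and $p,q>1$ with $p^{-1}+q^{-1}=1$. Suppose
$w\in C^1(S)$ is monotone, and that $\|w_x\|_{L^p}$, $\|w_y\|_{L^q}$ and
the tangential derivative of $w$ on $\pd S$ are bounded by $K$. Then $w$
has a modulus of continuity on $S$ depending only on $S,p$ and $K$.
\label{losc}
\end{lem}

\begin{proof}
Take any point of $S$ as origin, and put $\tau=\max(|x|^p,|y|^q)$. The
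rectangle $R_t=\{\tau<t\}$ has area $4t$. For small $\epsilon>0$ let
$E=\{\epsilon^2<\tau<\epsilon\}$ and $\Lambda=\log(1/\epsilon)$, so that
$\int_E\tau^{-1}=4\Lambda$. Let $\ell(t)$ be the total variation of $w$
along $S\cap\pd R_t$. On the horizontal sides of $R_t$ we have
$\dd t/t=q\tau^{-1/q}\dd|y|$, and on the vertical sides
$\dd t/t=p\tau^{-1/p}\dd|x|$. So by H\"older's inequality
\[
\int_{\epsilon^2}^{\epsilon}\ell(t)\frac{\dd t}{t}\le
\int_{S\cap E}\bigl(q|w_x|\tau^{-1/q}+p|w_y|\tau^{-1/p}\bigr)
\le C(\Lambda^{1/q}+\Lambda^{1/p}),
\]
with $C=C(S,p,K)$. Thus $\ell(t)\le C(\Lambda^{-1/p}+\Lambda^{-1/q})$ for
some $t\in[\epsilon^2,\epsilon]$.

Either $\overline R_t\subset S^\circ$, or each point of $S\cap\pd R_t$ is
joined to $\pd S$ by an arc in $S\cap\pd R_t$. In both cases the
oscillation of $w$ on $\pd(S^\circ\cap R_t)$ is at most
$2\ell(t)+C\operatorname{diam}R_\epsilon$. By monotonicity this bounds the
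oscillation on $S\cap R_{\epsilon^2}$, and it tends to zero with
$\epsilon$.
\end{proof}

\section{Weak solutions and nonsingular solutions}
\label{s3}

From now on $\rho$ is as in \eqref{eCR}, and $P=\pd_x^2+2\rho\,\pd_y^2$.
For $(a,y)\ne(0,0)$ define
\[
A(a,y,v)=\int_0^v(t^2+y^2+a^2)^{-1/2}\dd t
=\sinh^{-1}\bigl(v(y^2+a^2)^{-1/2}\bigr).
\]
This is strictly increasing in $v$, and if $|v|\le K$ then
\begin{equation}
|A(a,y,v)|\le C(K)\bigl(1+\bigl|\log|y|\bigr|\bigr),
\label{elog}
\end{equation}
where the right hand side lies in $L^2(S)$. If $v$ is continuous and weakly
differentiable and $\rho^{-1}v_x$ is locally integrable, then the chain
rule on almost every horizontal line shows that
\begin{equation}
\pd_x\bigl(A(a,y,v)\bigr)=\rho^{-1}v_x\quad\text{weakly.}
\label{echain}
\end{equation}
We use the same notions of weak solution as \cite{J2}.

\begin{dfn}
A function $v\in C^0(S)$ is a {\it weak solution of\/} \eqref{ev} if
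$v\in L^1_1(S)$, $\rho^{-1}v_x$ is locally integrable in $S^\circ$, and
$\int_S(\rho^{-1}v_x\psi_x+2v_y\psi_y)=0$ for every $\psi\in C^1(S)$
supported in $S^\circ$. A function $f\in C^1(S)$ is a {\it weak solution
of\/} \eqref{ef} if for every such $\psi$ we have
\begin{equation}
\int_S\bigl(A(a,y,f_x)\psi_x+2f_y\psi_y\bigr)=0.
\label{efweak}
\end{equation}
\end{dfn}

By \eqref{echain}, any $f\in C^1(S)$ which satisfies \eqref{ef} with weak
second derivatives is a weak solution.

For $a\ne0$ nothing degenerates, and the general existence theorems
\cite[Th.s 12.7 \& 15.12]{GT} apply. They give the following, which is
contained in \cite[Th.s 7.6 \& 8.8]{J1}.

\begin{thm}
Let $S$ be a domain, $a\ne0$, $k\ge0$, $\alpha\in(0,1)$ and
$\phi\in C^{k+2,\alpha}(\pd S)$.
\begin{itemize}
\item[\rm(a)] Given $z_0\in S$, equations \eqref{eCR} have a solution
$u,v\in C^{k+2,\alpha}(S)$ with $v|_{\pd S}=\phi$ and $u(z_0)=0$.
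\item[\rm(b)] If $S$ is strictly convex, \eqref{ef} has a solution
$f\in C^{k+2,\alpha}(S)$ with $f|_{\pd S}=\phi$ and
$\|f\|_{C^1}\le C(S)\|\phi\|_{C^2}$.
\end{itemize}
\label{tns}
\end{thm}

If $u,v\in C^2(S)$ satisfy \eqref{eCR} with $a\ne0$, they are real analytic
in $S^\circ$. They are also monotone, by the maximum principle for
\eqref{ev} and for $u_{xx}+2(\rho u_y)_y=0$.

\section{A priori estimates for $u_x,u_y,v_x$ and $v_y$}
\label{s4}

\subsection{The main results}

We show that all the estimates we need follow from a gradient bound on
$\pd S$.

\begin{dfn}
Let $S$ be a domain and $K>0$. Write $\M_K$ for the set of triples
$(u,v,a)$ such that $0<|a|\le K$ and $u,v\in C^2(S)$ satisfy \eqref{eCR},
with
\[
|u|,|v|\le K\quad\text{on $S$,}\qquad
|\nabla u|,|\nabla v|\le K\quad\text{on $\pd S$.}
\]
Write $\oM_K$ for its closure in $C^0(S)^2\times\R$.
\end{dfn}

\begin{thm}
Let $p\in[1,3)$ and $q\in[1,2)$. There is a constant $C=C(S,K,p,q)$ such
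that all $(u,v,a)\in\M_K$ satisfy
\begin{equation}
\|v_x\|_{L^\infty}\le C,\qquad \|u_x\|_{L^p}=\|v_y\|_{L^p}\le C,\qquad
\|u_y\|_{L^q}\le C.
\label{emain}
\end{equation}
\label{tmain}
\end{thm}

\begin{cor}
The set $\oM_K$ is compact. Each $(u,v,a)\in\oM_K$ satisfies \eqref{eCR}
with weak derivatives and \eqref{emain}, and $v$ is a weak solution of
\eqref{ev} lying in $C^{0,1/5}(S)$. The map $(u,v,a)\mapsto(u,v)$ is
continuous from $\oM_K$ to $L^q_1(S)\times L^p_1(S)$ for $q\in[1,2)$ and
$p\in[1,3)$.
\label{cmain}
\end{cor}

In the proofs, $(u,v,a)\in\M_K$ and $C$ denotes constants depending only on
$S,K$ and the exponents. By \eqref{eCR}, the Jacobian of $(u,v)$ is
\begin{equation}
J=u_xv_y-u_yv_x=v_y^2+\frac{v_x^2}{2\rho}=u_x^2+2\rho u_y^2.
\label{eJ}
\end{equation}

\subsection{A pointwise estimate for the Jacobian}

Put $g=uv+xy$ and $h=\rho-x^2-u^2$. Since $\rho\rho_x=vv_x$ and
$\rho\rho_y=vv_y+y$, equations \eqref{eCR} give
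\[
g_x=vv_y+y-2\rho uu_y=\rho h_y,\qquad
2g_y=-\rho^{-1}vv_x+2uu_x+2x=-h_x.
\]
Therefore
\begin{equation}
(\rho^{-1}g_x)_x+2g_{yy}=0.
\label{eg}
\end{equation}
These functions come from geometry. On the 3-fold \eqref{eN} we have
$g=\mathrm{Im}(z_1z_2z_3)$ and $h=\frac12(|z_1|^2+|z_2|^2)-|z_3|^2$, which
are constant on Harvey and Lawson's $\mathrm U(1)^2$-invariant SL 3-folds
\cite[\S III.3.A]{HL}. Also $h$ is one of the quadratics which Fu \cite{Fu}
showed to be harmonic on every SL 3-fold.

\begin{prop}
We have $v^2J\le C\rho$ on $S$.
\label{pJ}
\end{prop}

\begin{proof}
Define
\begin{equation}
D=v_xg_y-v_yg_x=-vJ+xv_x-yv_y.
\label{eD}
\end{equation}
Let $z\in S$ with $D(z)\ne0$, and let $s,t$ be the values of $g_x/D$ and
$-v_x/D$ at $z$. Then $w=y+sv+tg$ has a critical point at $z$, and
$(\rho^{-1}w_x)_x+2w_{yy}=0$ by \eqref{ev} and \eqref{eg}. By Lemma
\ref{lcrit}, $w_y=1+sv_y+tg_y$ is nonpositive somewhere on $\pd S$. But
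$|v_y|,|g_y|\le C$ on $\pd S$, so $1\le C(|s|+|t|)$. Thus
\[
|D|\le C\bigl(|g_x|+|v_x|\bigr)
\]
at $z$, and this holds trivially where $D=0$. Substituting \eqref{eD} and
$g_x=vv_y+uv_x+y$, and using $|v|,|y|\le\rho$, we get
\[
|v|J\le C\bigl(|v_x|+\rho|v_y|+\rho\bigr).
\]
Where $J\ge1$, the right hand side is at most $C(\rho J)^{1/2}$ by
\eqref{eJ} and $\rho\le C$, and the result follows. Where $J<1$ we have
$v^2J\le\rho^2\le C\rho$.
\end{proof}

\subsection{A $C^0$ estimate for $v_x$}

Differentiating \eqref{ev} with respect to $x$ gives
\begin{equation}
\rho^{-1}v_{xxx}+2v_{xyy}-3v\rho^{-3}v_xv_{xx}
+(3v^2-\rho^2)\rho^{-5}v_x^3=0.
\label{evx}
\end{equation}
Suppose the maximum of $|v_x|$ exceeds $K$. Then it is attained at an
interior point, where $v_{xx}=0$, $v_xv_{xxx}\le0$ and $v_xv_{xyy}\le0$.
Multiplying \eqref{evx} by $v_x$ shows that $\rho^2\le3v^2$ at this point.
By \eqref{eJ} and Proposition \ref{pJ} we then have
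\[
v_x^2\le2\rho J\le2C\rho^2v^{-2}\le6C
\]
there. This proves the first inequality of \eqref{emain}.

\begin{rem}
In \cite[\S5.2, \S6.4, \S7.4]{J2}, $v_x$ is bounded using the statement,
quoted from \cite[Prop.~8.12]{J1}, that $|v_x|$ attains its maximum on
$\pd S$. This can fail where $3v^2>\rho^2$. Take $a=1$, and solve
\eqref{ev} near the origin by the Cauchy--Kowalevski theorem with
$v(x,0)=1+x-x^3/48$ and $v_y(x,0)=0$. At the origin $v_x=1$,
$v_{xx}=v_{xy}=v_{xxy}=0$ and $v_{xxx}=-\frac18$, and \eqref{evx} gives
$2\sqrt2\,v_{xyy}=-\frac18$. So $|v_x|$ has a strict local maximum there.
\label{rmax}
\end{rem}

\subsection{Estimates in $L^p$, and compactness}
\label{s44}

We integrate $J$ against a weight, as in \cite[\S6.5]{J2}. For
$\beta\in(0,1)$ and $\epsilon>0$ let
$G(t)=\int_0^t(|s|+\epsilon)^{-\beta}\dd s$, so that
$|G(v)|\le K^{1-\beta}/(1-\beta)$. By Stokes' Theorem,
$\int_SG'(v)J=-\int_{\pd S}G(v)\,\dd u\le C$. Letting $\epsilon\to0$ gives
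\begin{equation}
\int_{\{v\ne0\}}|v|^{-\beta}J\le C.
\label{eweight}
\end{equation}
We may ignore the set $\{v=0\}$, as $\nabla v$, and so $\nabla u$, vanish
almost everywhere on it.

Proposition \ref{pJ} gives $|vv_y|\le C$. Hence
$|v_y|^{2+\beta}\le C|v|^{-\beta}J$, and \eqref{eweight} proves the second
inequality of \eqref{emain}. For the third, \eqref{eJ} gives
$|y|^{1-\beta}u_y^2\le\rho^{1-\beta}u_y^2\le|v|^{-\beta}J$. Considering
separately the cases $|u_y|^{2-q}\ge|y|^{\beta-1}$ and
$|u_y|^{2-q}<|y|^{\beta-1}$, we deduce that
\[
|u_y|^q\le|v|^{-\beta}J+|y|^{-(1-\beta)q/(2-q)}.
\]
The last term is integrable if $\beta$ is close enough to 1. Theorem
\ref{tmain} is proved.

\begin{proof}[Proof of Corollary \ref{cmain}]
Lemma \ref{losc} applies to $u$ and $v$ with $p=\frac52$ and $q=\frac53$.
So $\oM_K$ is compact by the Arzel\`a--Ascoli theorem. Let
$(u_n,v_n,a_n)\in\M_K$ converge to $(u,v,a)$. By \eqref{emain} the first
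derivatives converge weakly in $L^{3/2}(S)$, and $\rho_n\to\rho$ uniformly.
Hence \eqref{eCR} and \eqref{emain} pass to the limit. In particular
$\rho^{-1}v_x=-2u_y$ is integrable, and for test functions $\psi$ we have
\[
\int_S(\rho^{-1}v_x\psi_x+2v_y\psi_y)=2\int_S(u_x\psi_y-u_y\psi_x)=0.
\]

As $L^{5/2}_1(S)\subset C^{0,1/5}(S)$, the functions $v$ and $\rho$ are
bounded in $C^{0,1/5}(S)$ uniformly on $\oM_K$. The estimate in Theorem
\ref{treg}(a) then bounds $v$ in $C^{1,1/5}$ on compact subsets of
$S^\circ\cap\{y\ne0\}$. So along a convergent sequence in $\oM_K$, the
derivatives of $v$, and hence of $u$, converge almost everywhere. Since
\eqref{emain} also holds for exponents slightly larger than $p$ and $q$,
they converge in $L^p$ and $L^q$ respectively.
\end{proof}

\section{The singular Dirichlet problem for $v$}
\label{s5}

\subsection{The main results}

Fix a domain $S$, a point $z_0\in S$, an integer $k\ge0$ and
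$\alpha\in(0,1)$. Call $(\phi,a)\in C^{k+2,\alpha}(\pd S)\times\R$
{\it admissible\/} if $\phi^2+y^2+a^2>0$ on $\pd S$. That is, either
$a\ne0$, or $\phi$ has no zeroes on the $x$-axis. The next two theorems
contain \cite[Th.s 6.1 \& 6.2]{J2}.

\begin{thm}
Let $a=0$ and let $(\phi,0)$ be admissible. Then \eqref{ev} has exactly one
weak solution $v\in C^0(S)$ with $v|_{\pd S}=\phi$, and there is exactly
one $u\in C^0(S)$ with $u(z_0)=0$ for which \eqref{eCR} holds with weak
derivatives. Moreover:
\begin{itemize}
\item[\rm(i)] $v_x\in L^\infty(S)$, $u_x=v_y\in L^p(S)$ for $p\in[1,3)$,
and $u_y\in L^q(S)$ for $q\in[1,2)$;
\item[\rm(ii)] away from the singular points, $u$ and $v$ are
$C^{k+2,\alpha}$ in $S$ and real analytic in $S^\circ$.
\end{itemize}
\label{tv1}
\end{thm}

\begin{thm}
For admissible $(\phi,a)$, the solution $(u,v)$ given by Theorem
\ref{tns}{\rm(a)} or Theorem \ref{tv1} is unique. It depends continuously
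on $(\phi,a)$ in $C^0(S)^2$, and also in $L^q_1(S)\times L^p_1(S)$ for
$q\in[1,2)$ and $p\in[1,3)$.
\label{tv2}
\end{thm}

\subsection{Estimates on $\pd S$}

\begin{prop}
For each $L>0$ there exists $K=K(S,L)$ with the following property. If
$0<|a|\le L$, $\|\phi\|_{C^2}\le L$ and $\phi^2+y^2+a^2\ge L^{-2}$ on
$\pd S$, then the solution in Theorem \ref{tns}{\rm(a)} has
$(u,v,a)\in\M_K$.
\label{pvb}
\end{prop}

\begin{proof}
All constants and collars below depend only on $S$ and $L$. By monotonicity
$|v|\le L$, so $\rho\le C$. Extend $\phi$ to $S$ with
$\|\phi\|_{C^2}\le C$. Choose a smooth cutoff $\chi$, equal to 1 on $\pd S$
and supported in a collar where $\phi^2+y^2+a^2\ge(2L)^{-2}$. Put
$A=A(a,y,v)$ and $B=\chi A(a,y,\phi)$. Then $A=B$ on $\pd S$, and $A,B,B_x$
are bounded in $L^1(S)$ by \eqref{elog}. Multiplying \eqref{ev} by $v-\phi$
and integrating by parts twice, we find
\begin{align*}
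\int_S(\rho^{-1}v_x^2+2v_y^2)&=\int_S(\phi_xA_x+2\phi_yv_y)\\
&=\int_S\bigl(\phi_xB_x-\phi_{xx}(A-B)+2\phi_yv_y\bigr)\le C+\int_Sv_y^2.
\end{align*}
Thus $\|\nabla v\|_{L^2}\le C$, and Lemma \ref{losc} with $p=q=2$ gives a
uniform modulus of continuity for $v$. As $\rho\ge L^{-1}$ on $\pd S$, it
follows that $\rho\ge(2L)^{-1}$ on a collar.

Equation \eqref{ev} reads $Pv=v\rho^{-2}v_x^2$, so Lemma \ref{lbar} applies
to $v-\phi$ on this collar. It bounds $\nabla v$ on $\pd S$, and
\eqref{eCR} then bounds $\nabla u$ on $\pd S$. Finally $|u|\le C$ on $S$,
since $u$ is monotone and $u(z_0)=0$.
\end{proof}

\subsection{Uniqueness of weak solutions}

We use the duality method familiar from the porous medium equation
\cite[Ch.~6]{Va}.

\begin{prop}
Let $(\phi,a)$ be admissible, and let $v,v'\in C^0(S)$ be weak solutions of
\eqref{ev} equal to $\phi$ on $\pd S$. Then $v=v'$.
\label{pvu}
\end{prop}

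\begin{proof}
Put $w=v-v'$ and $b=\int_0^1\bigl((v'+tw)^2+y^2+a^2\bigr)^{-1/2}\dd t$.
Then $bw=A(a,y,v)-A(a,y,v')$ almost everywhere, so $bw\in L^2(S)$. By
admissibility, $b$ is bounded on some collar $T$. Equation \eqref{echain}
shows that
\begin{equation}
\int_Sw\,(b\zeta_{xx}+2\zeta_{yy})=0
\label{edual}
\end{equation}
for $\zeta\in C^2(S)$ supported in $S^\circ$. This extends to all
$\zeta\in C^2(S)$ vanishing on $\pd S$. Indeed, cutting $\zeta$ off at
distance $\epsilon$ from $\pd S$ changes $\nabla^2\zeta$ by
$O(\epsilon^{-1})$ on a set of area $O(\epsilon)$, on which $b$ is bounded
and $w=o(1)$.

Replacing $a^2$ by $a^2+1/n$ in the definition of $b$ gives continuous
positive functions increasing to $b$. Approximating these uniformly, we
obtain $b_n\in C^\infty(S)$ with $b_n\ge c>0$ on $S$, $b_n\le C$ on $T$,
and $(b_n-b)w\to0$ in $L^2(S)$. Here and below, constants are independent
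of $n$.

Fix $\psi\in C^\infty(S)$, and let $\zeta=\zeta_n\in C^\infty(S)$ solve the
linear problem
\[
b_n\zeta_{xx}+2\zeta_{yy}=\psi,\qquad\zeta|_{\pd S}=0.
\]
The maximum principle gives
$|\zeta|\le\frac14\|\psi\|_{C^0}(\sup_Sy^2-y^2)$. So Lemma \ref{lbar}, with
$b_n^{-1}$ in place of $\rho$, gives $|\nabla\zeta|\le C$ on $\pd S$. As
$\nabla\zeta$ is normal to $\pd S$, we have
\[
\int_S(\zeta_{xx}\zeta_{yy}-\zeta_{xy}^2)
=\frac12\int_{\pd S}(\zeta_x\,\dd\zeta_y-\zeta_y\,\dd\zeta_x)
=\frac12\int_{\pd S}\kappa|\nabla\zeta|^2\dd s\ge-C,
\]
where $\kappa$ is the curvature of $\pd S$. Multiplying the equation for
$\zeta$ by $\zeta_{xx}$ now gives
$c\int_S\zeta_{xx}^2\le\int_S\psi\zeta_{xx}+C$, so
$\|\zeta_{xx}\|_{L^2}\le C$. By \eqref{edual},
\[
\int_Sw\psi=\int_S(b_n-b)\,w\,\zeta_{xx}\longrightarrow0
\quad\text{as $n\to\infty$.}
\]
Since $\psi$ was arbitrary, $w=0$.
\end{proof}

\subsection{Proof of Theorems \ref{tv1} and \ref{tv2}}
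\label{s54}

Let $(\phi,0)$ be admissible. By Proposition \ref{pvb}, the solutions with
data $(\phi,1/n)$ lie in a single $\M_K$. By Corollary \ref{cmain} a
subsequence converges to a solution $(u,v,0)$ satisfying (i). For any
admissible data $v$ is unique by Proposition \ref{pvu}, and then
\eqref{eCR} determines $\nabla u$ almost everywhere, so $u$ is unique too.

On the set $U$ of nonsingular points, $\rho$ is positive and as regular as
$v$. As $v\in C^{0,1/5}$, Theorem \ref{treg}(a) gives
$v\in C^{1,1/5}(U)\subset C^{0,\alpha}(U)$. Applying it again with
$\gamma=\alpha$ and $j=0,\ldots,k+1$ gives $v\in C^{k+2,\alpha}(U)$. In
$U\cap S^\circ$ the induction continues indefinitely, so $v$ is smooth and
hence real analytic there. The same holds for $u$ by \eqref{eCR}, which
proves (ii).

Finally, let $(\phi_n,a_n)\to(\phi,a)$, all admissible. Proposition
\ref{pvb} and the construction above place the corresponding solutions in a
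single compact set $\oM_K$. Every limit point is a solution with data
$(\phi,a)$, so by uniqueness the whole sequence converges in $C^0$. It
converges in $L^q_1\times L^p_1$ by Corollary \ref{cmain}.\qed

\section{The singular Dirichlet problem for $f$}
\label{s6}

\subsection{The main results}

Fix $k\ge0$, $\alpha\in(0,1)$, and a strictly convex domain $S$ whose
boundary is not tangent to the $x$-axis. The last condition is automatic if
$S$ is invariant under $(x,y)\mapsto(x,-y)$, so the next two theorems
contain \cite[Th.s 7.1 \& 7.2]{J2}.

\begin{thm}
Let $a=0$ and $\phi\in C^{k+3,\alpha}(\pd S)$. Then \eqref{ef} has exactly
one weak solution $f\in C^1(S)$ with $f|_{\pd S}=\phi$. It has weak second
derivatives, which satisfy \eqref{ef}. The functions $u=f_y$ and $v=f_x$
satisfy \eqref{eCR} with weak derivatives, $v$ is a weak solution of
\eqref{ev}, and parts {\rm(i)} and {\rm(ii)} of Theorem \ref{tv1} hold.
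\label{tf1}
\end{thm}

\begin{thm}
For $(\phi,a)\in C^{k+3,\alpha}(\pd S)\times\R$, the solution $f$ given by
Theorem \ref{tns}{\rm(b)} or Theorem \ref{tf1} is unique. It depends
continuously on $(\phi,a)$ in $C^1(S)$, and also in $L^q_2(S)$ for
$q\in[1,2)$.
\label{tf2}
\end{thm}

\subsection{Estimates on $\pd S$}

This time $\rho$ has no uniform lower bound on $\pd S$. Nevertheless the
classical device of applying a barrier to a tangential derivative still
works.

\begin{prop}
For each $L>0$ there exists $K=K(S,L)$ with the following property. If
$0<|a|\le L$ and $\phi\in C^{k+3,\alpha}(\pd S)$ with
$\|\phi\|_{C^3}\le L$, then the solution in Theorem \ref{tns}{\rm(b)} has
$(f_y,f_x,a)\in\M_K$.
\label{pfb}
\end{prop}

\begin{proof}
By Theorem \ref{tns}(b), $u=f_y$ and $v=f_x$ lie in $C^2(S)$, and
$|u|,|v|,\rho\le C$. The function $r_x^2+2|y|r_y^2$ is positive on $\pd S$,
since $r_x\ne0$ where $\pd S$ meets the $x$-axis. As $\rho\ge|y|$, there
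are a collar $T$ and $c>0$, depending only on $S$, with
\begin{equation}
r_x^2+2\rho r_y^2\ge c\quad\text{on $T$.}
\label{enormal}
\end{equation}

Extend $\phi$ to $S$ with $\|\phi\|_{C^3}\le C$, and on $T$ define
\[
w=r_y(v-\phi_x)-r_x(u-\phi_y).
\]
Then $|w|\le C$, and $w=0$ on $\pd S$, where it is the tangential
derivative of $f-\phi$. By \eqref{eCR},
\[
w_x=-r_xu_x-2\rho r_yu_y+O(1),\qquad w_y=r_yu_x-r_xu_y+O(1).
\]
The determinant of this linear system for $u_x,u_y$ is the left hand side
of \eqref{enormal}. Solving it and using \eqref{eCR} again, we get
$|\nabla u|+|\nabla v|\le C(1+|\nabla w|)$.

Differentiating $Pf=0$ gives $Pu=-2\rho_yu_y$ and $Pv=-2\rho_xu_y$. Since
$|\nabla\rho|\le1+|\nabla v|$, it follows that
\[
|Pw|\le C\bigl(1+|\nabla u|^2+|\nabla v|^2\bigr)
\le C\bigl(1+|\nabla w|^2\bigr).
\]
Lemma \ref{lbar} now bounds $\nabla w$ on $\pd S$, and with it $\nabla u$
and $\nabla v$.
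\end{proof}

\subsection{Proof of Theorems \ref{tf1} and \ref{tf2}}
\label{s63}

For uniqueness we argue as in \cite[\S7.6]{J2}. Let $f,f'$ be weak
solutions with the same data $(\phi,a)$. By \eqref{elog}, equation
\eqref{efweak} extends to the closure of the test functions in $L^2_1(S)$,
which contains $f-f'$. Taking $\psi=f-f'$ for both solutions and
subtracting gives
\[
\int_S\Bigl[\bigl(A(a,y,f_x)-A(a,y,f'_x)\bigr)(f_x-f'_x)
+2(f_y-f'_y)^2\Bigr]=0.
\]
As $A$ is strictly increasing in its last variable, $\nabla f=\nabla f'$,
and so $f=f'$.

Let $f_n$ be the solution with data $(\phi,1/n)$. By Proposition \ref{pfb}
and Corollary \ref{cmain}, a subsequence converges in $C^1(S)$ to some $f$
with $f|_{\pd S}=\phi$ and $(u,v,0)=(f_y,f_x,0)\in\oM_K$. Thus \eqref{eCR}
and (i) hold, and $v$ is a weak solution of \eqref{ev}. The second equation
of \eqref{eCR} is \eqref{ef}, so $f$ is a weak solution by \eqref{echain}.

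On the set $U$ of nonsingular points $f_{yy}=-v_x/2\rho$ is locally
bounded, so $f\in L^2_2(U)$. As $\rho\in C^{0,1/5}$, Theorem \ref{treg}(b)
gives $f\in C^{2,1/5}(U)$. Since $\rho$ is as regular as $f_x$ on $U$, we
may apply it again with $\gamma=\alpha$ and $j=0,\ldots,k+1$ to get
$f\in C^{k+3,\alpha}(U)$. Interior analyticity follows as in \S\ref{s54},
which proves~(ii).

If $(\phi_n,a_n)\to(\phi,a)$, the corresponding triples $(u_n,v_n,a_n)$ lie
in a single $\oM_K$. So the solutions $f_n$ are precompact in $C^1(S)$, and
every limit point is a weak solution with data $(\phi,a)$. By uniqueness
the whole sequence converges in $C^1(S)$, and by Corollary \ref{cmain} it
converges in $L^q_2(S)$.\qed

\begin{thebibliography}{99}

\bibitem{AM} G. Alessandrini and R. Magnanini, {\it The index of isolated
critical points and solutions of elliptic equations in the plane}, Ann.
Scuola Norm. Sup. Pisa Cl. Sci. (4) 19 (1992), 567--589.

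\bibitem{Be} M.S.L. Beard, {\it On $U(1)^{n-2}$-invariant special
Lagrangian $n$-folds}, arXiv:2602.19847, 2026.

\bibitem{Fu} L. Fu, {\it An analogue of Bernstein's theorem}, Houston J.
Math. 24 (1998), 415--419.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\it Elliptic partial
differential equations of second order}, Classics in Mathematics, Springer,
2001.

\bibitem{HW} P. Hartman and A. Wintner, {\it On the local behavior of
solutions of non-parabolic partial differential equations}, Amer. J. Math.
75 (1953), 449--476.

\bibitem{HL} R. Harvey and H.B. Lawson, {\it Calibrated geometries}, Acta
Math. 148 (1982), 47--157.

\bibitem{J1} D. Joyce, {\it $\mathrm U(1)$-invariant special Lagrangian
$3$-folds. I. Nonsingular solutions}, Adv. Math. 192 (2005), 35--71.
math/0111324.

\bibitem{J2} D. Joyce, {\it $\mathrm U(1)$-invariant special Lagrangian
$3$-folds. II. Existence of singular solutions}, Adv. Math. 192 (2005),
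72--134. math/0111326.

\bibitem{J3} D. Joyce, {\it $\mathrm U(1)$-invariant special Lagrangian
$3$-folds. III. Properties of singular solutions}, Adv. Math. 192 (2005),
135--182. math/0204343.

\bibitem{Le} H. Lebesgue, {\it Sur le probl\`eme de Dirichlet}, Rend. Circ.
Mat. Palermo 24 (1907), 371--402.

\bibitem{LR} P. Lindqvist and D. Ricciotti, {\it Regularity for an
anisotropic equation in the plane}, arXiv:1801.08661, 2018.

\bibitem{Mo} C.B. Morrey, {\it Multiple integrals in the calculus of
variations}, Springer, 1966.

\bibitem{Va} J.L. V\'azquez, {\it The porous medium equation: mathematical
theory}, Oxford University Press, 2007.

\end{thebibliography}
\end{document}
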